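\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{paragr}{}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Spectra of Cartesian Powers of Staircase Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tensor powers of mixing staircase transformations undergo a sharp spectral transition. If the $n^{th}$ column is cut into $\lfloor n^{\alpha}\rfloor+2$ pieces and $d\geq2$, then the $d^{th}$ symmetric power of the Koopman operator has simple singular spectrum when $2\alpha(d-1)<1$ and countable Lebesgue spectrum when $2\alpha(d-1)>1$. In particular, the Cartesian square of Smorodinsky's staircase has countable Lebesgue spectrum in the orthocomplement of its two coordinate factors.
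\end{abstract}

\maketitle

\section{Introduction}

\begin{paragr}\textbf{Staircase Transformations.}
The first mixing rank-one transformations, due to Ornstein \cite{Or72}, were random. The standard explicit ones are the staircases, in which the $n^{th}$ column is cut into $r_n$ subcolumns and the $j^{th}$ of these receives $j$ spacers. Adams \cite{Ad98} proved mixing when $r_n\to\infty$ and $r_n^2/h_n\to0$, where $h_n$ is the height of the column. This settled Smorodinsky's conjecture about the classical staircase, whose cuts are $2,3,4,\ldots$. Creutz and Silva \cite{CS06} and Ryzhikov \cite{Ry11} removed the growth restriction for staircases of finite measure. Mixing says that the spectral measure $\sigma$ has Fourier coefficients tending to zero. Klemes \cite{Kl96} showed that for the classical staircase $\sigma$ is nevertheless singular.
\end{paragr}

\begin{paragr}\textbf{Cartesian Powers.}
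The spectrum of $T\times\cdots\times T$ is governed by the convolution powers $\sigma^{*d}$. These are the subject of Kolmogorov's question whether $\sigma$ dominates $\sigma*\sigma$, and they enter Rokhlin's problem on homogeneous spectrum (see \cite{Da13}). Ryzhikov \cite{Ry12} answered both questions in the mixing class by showing that some staircase has a symmetric square with simple spectrum. Mixing transformations all of whose symmetric powers have simple spectrum were then obtained as limits of nonmixing ones \cite{Ry07}, \cite{Ag08}. Explicit parameters came much later: Ryzhikov \cite{Ry24a} proved that the symmetric square has simple spectrum when $r_n\sim n^{\alpha}$ and $0<\alpha<1/5$. That range is far from the classical staircase.
\end{paragr}

\begin{paragr}\textbf{Absolutely Continuous Powers.}
In infinite measure, Ryzhikov \cite{Ry24b}, \cite{Ry24c} constructed Sidon transformations whose tensor powers pass from singular to Lebesgue spectrum at a prescribed order; see also \cite{VR26}. These use spacers much longer than the column, which a finite measure space does not allow. Prikhod'ko \cite{Pr12} studied other constructions with correlations of order $n^{-1/2+\epsilon}$. We know of no earlier proof that a tensor power of a staircase of finite measure has an absolutely continuous component.
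\end{paragr}

\begin{paragr}\textbf{Our Result.}
Let $r_n=\lfloor n^{\alpha}\rfloor+2$ and let $U$ be the Koopman operator on functions of mean zero. We prove in Theorem~\ref{T:main} that, for every $d\geq2$,
\[
U^{\odot d}\ \text{ has }\
\begin{cases}
\text{simple singular spectrum}&\text{if }2\alpha(d-1)<1,\\
\text{countable Lebesgue spectrum}&\text{if }2\alpha(d-1)>1.
\end{cases}
\]
For these cuts, the threshold for $T\times T$ to have homogeneous spectrum of multiplicity two is therefore $\alpha=1/2$. For the classical staircase, $\sigma*\sigma$ is equivalent to Lebesgue measure. For $\alpha\leq1$, apart from the exponents $\frac12,\frac14,\frac16,\ldots$, we obtain the spectral type and multiplicity function of every Cartesian power. The two halves of the result hold for more general cut sequences (Theorems~\ref{T:leb} and~\ref{T:simple}). We do not decide the case $2\alpha(d-1)=1$.
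\end{paragr}

\begin{paragr}\textbf{The Method.}
As in \cite{Bo93} and \cite{Kl96}, we write $\sigma$ as a Riesz product. Its factors are quadratic exponential sums, so we first show that $\sigma$-typical points are not very well approximable by rationals. For this we combine the large sieve with an argument used by Weiss \cite{We01} on the Cantor set. At such points the $n^{th}$ stage perturbs $\sigma^{*d}$ by about $r_n^{1-d}$ in $L^2$. As in Kakutani's theorem on product measures, what matters is whether the squares of these perturbations are summable. When they are, we control the $L^2$ norm of the convolution with polynomial cutoffs. When they diverge at a power rate, we recover $d$ typical points from their sum. The idea of averaging over stages with the same cut is from \cite{Ry24a}, \cite{VR26}. To reach the threshold we use times $kh_n$, with $k$ chosen from the continued fraction of one of the points.
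\end{paragr}

\section{Spectral Properties}

\begin{paragr}\textbf{Notation.}
We write $\T=\mathbb{R}/\Z$ and $e(\xi)=e^{2\pi i\xi}$, and $\|\xi\|$ is the distance from $\xi$ to $0$ in $\T$. For $\bx=(\xi_1,\ldots,\xi_d)\in\T^d$ we set $\pi(\bx)=\xi_1+\cdots+\xi_d$. If $W$ is a continuous function on $\T^d$, then $\pi_*W$ denotes the density of the image of $W\,d\bx$ under $\pi$. The letters $C$ and $c$ denote positive constants that may change from line to line.
\end{paragr}

\begin{paragr}\textbf{Tensor Powers.}\label{S:tensor}
Suppose that $U$ is multiplication by $e(\xi)$ on $L^2(\T,\sigma)$, where $\sigma$ has no atoms. Then $U^{\otimes d}$ is multiplication by $e\circ\pi$ on $L^2(\T^d,\sigma^{\otimes d})$, and its maximal spectral type is $\sigma^{*d}=\pi_*\sigma^{\otimes d}$. The \textbf{symmetric power} $U^{\odot d}$ is its restriction to symmetric functions. Since the coordinates are almost everywhere distinct, $U^{\otimes d}$ is a sum of $d!$ copies of $U^{\odot d}$.

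If $\pi$ is one-to-one up to permutation of coordinates on a Borel set of full measure, then every symmetric function is almost everywhere a measurable function of $\pi$. In that case $U^{\odot d}$ has \textbf{simple spectrum}. An operator has \textbf{countable Lebesgue spectrum} when it is a sum of countably infinitely many copies of multiplication by $e(\xi)$ on $L^2(\T,d\xi)$.
\end{paragr}

\section{Staircase Transformations}

\begin{paragr}\textbf{Construction.}
Put $q(j)=j(j-1)/2$. Begin with a column of height $h_0=1$. At stage $n$, cut the column into $r_n$ subcolumns of equal width, put $j$ spacers on the $j^{th}$ one ($0\leq j<r_n$), and stack from left to right. The $j^{th}$ subcolumn then begins at height $jh_n+q(j)$, and $h_{n+1}=r_nh_n+q(r_n)$.

\begin{definition}
A staircase is \textbf{\emph{tempered}} when $\{r_n\}$ is nondecreasing and unbounded, $r_0\geq2$, and there is an $A$ such that $r_n\leq n^A$ for all large $n$.
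\end{definition}

From now on $T$ is a tempered staircase. Since $h_n\geq2^n$, the invariant measure $\mu$ is finite, and we normalize it to be a probability. The transformation is mixing by \cite{Ad98}. Let $B_n$ be the base of the $n^{th}$ column and set
\[
L_n=\frac{1}{\mu(B_n)},\qquad t_n=L_n-h_n.
\]
Then $L_{n+1}=r_nL_n$ and $h_n/L_n\to1$. Counting the spacers added from stage $n$ on gives
\begin{equation}\label{E:tn}
0\leq t_n=\sum_{i\geq n}\frac{q(r_i)}{r_n\cdots r_i}\leq\sum_{l\geq0}2^{-l}r_{n+l}=O(n^A).
\end{equation}
\end{paragr}

\begin{paragr}\textbf{Riesz Products.}
Define
\[
P_n(\xi)=\frac1{\sqrt{r_n}}\sum_{j=0}^{r_n-1}e\big((jh_n+q(j))\xi\big),
\qquad F_{M,n}=\prod_{M\leq i<n}P_i,
\]
with $F_{M,n}=1$ for $n\leq M$. As $q(j+k)-q(j)=q(k)+jk$, we have $|P_n|^2=\sum_kp_{n,k}$, where
\[
p_{n,k}(\xi)=\frac1{r_n}\sum_{j:\ 0\leq j,\,j+k<r_n}e\big((kh_n+q(k)+jk)\xi\big).
\]
Here $p_{n,0}=1$, $p_{n,k}=0$ for $|k|\geq r_n$, and
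\begin{equation}\label{E:pnk}
|p_{n,k}(\xi)|\leq\min\Big(1-\frac{|k|}{r_n},\ \frac1{2r_n\|k\xi\|}\Big)
\qquad(|k|<r_n).
\end{equation}

Let $\sigma_M$ be the symmetric probability measure on $\T$ given by
\[
\int e(m\xi)\,d\sigma_M=\frac{\mu(B_M\cap T^{-m}B_M)}{\mu(B_M)}.
\]
These coefficients vanish for $0<|m|<h_M$, so $\sigma_M$ tends weakly to Lebesgue measure. For $n\geq M$ we have $B_M=\bigcup_{a\in\Lambda}T^aB_n$, where $\Lambda\subseteq[0,h_n)$ has $L_n/L_M$ elements, and $F_{M,n}(\xi)=(\#\Lambda)^{-1/2}\sum_{a\in\Lambda}e(a\xi)$. Hence, for all $M$ and $n$,
\begin{equation}\label{E:riesz}
\|F_{M,n}\|_2=1\qquad\text{and}\qquad\sigma_M=|F_{M,n}|^2\,\sigma_{\max(M,n)}.
\end{equation}
\end{paragr}

\begin{paragr}\textbf{Return Times.}
For $x\in B_n$, list the times at which the orbit of $x$ visits $B_n$ as $\cdots<\tau_{-1}<\tau_0=0<\tau_1<\cdots$. Regard $S_{n,k}=\tau_k-kh_n$ as a random variable on $B_n$ with normalized measure. It counts spacers, and $\E|S_{n,k}|=|k|t_n$ by Kac's formula. Put
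\[
g_{n,k}(\xi)=\E\,e(S_{n,k}\xi),\qquad\text{so that}\quad g_{n,0}=1,\quad g_{n,-k}=\overline{g_{n,k}}.
\]

\begin{lemma}\label{L:return}
Let $n\geq M$ and $m,k\in\Z$, and let $\phi(\xi)=\E\,e(Y\xi)$ for an integer-valued random variable $Y$. Then
\begin{align*}
(i)\quad&\Big|\int e(m\xi)\,d\sigma_M-\int e(m\xi)|F_{M,n}|^2\,d\xi\Big|\leq|m|\frac{L_M}{L_n};\\
(ii)\quad&\Big|\int\phi(\xi)e(-kh_n\xi)\,d\sigma_0-\int\phi\,g_{n,k}\,d\sigma_0\Big|\leq2\big(\E|Y|+|k|t_n\big)\frac{L_0}{L_n}.
\end{align*}
\end{lemma}
\begin{proof}
Choose $a\in\Lambda$ and $x\in B_n$ independently and uniformly. The Fourier coefficient of $\sigma_M$ at $kh_n-m$ is the probability that $a+kh_n-m\in\tau_l+\Lambda$ for some $l$. The case $l=k$ is the event $a-m-S_{n,k}\in\Lambda$. Any other $l$ requires $a-m-S_{n,k}\notin[0,h_n)$, which for given $x$ holds for at most $|m|+|S_{n,k}|$ values of $a$. Thus
\[
\Big|\int e\big((m-kh_n)\xi\big)\,d\sigma_M-\int e(m\xi)g_{n,k}|F_{M,n}|^2\,d\xi\Big|\leq(|m|+|k|t_n)\frac{L_M}{L_n}.
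\]
Taking $k=0$ gives (i). For (ii), take $M=0$, average over $m=Y$, and use (i) to replace $|F_{0,n}|^2d\xi$ by $\sigma_0$.
\end{proof}

\begin{lemma}\label{L:g}
For irrational $\xi$ and $1\leq k<r=r_n$,
\[
g_{n,k}(\xi)=\frac{e(q(k)\xi)}{r(1-e(k\xi))}\Big(1-e\big((r-k)k\xi\big)+O\Big(\frac{k}{r\|\xi\|}\Big)\Big),
\]
with an absolute implied constant.
\end{lemma}
\begin{proof}
Write $x\in B_n$ as $T^{jh_n+q(j)}y$ with $0\leq j<r$ and $y\in B_{n+1}$. The variables $j$ and $y$ are independent and uniform. If $j<r-k$ then $S_{n,k}=q(k)+jk$. Otherwise $S_{n,k}$ is $S_{n+1,1}(y)$ plus a function of $j$. So
\[
\Big|g_{n,k}(\xi)-\frac{e(q(k)\xi)}{r}\sum_{j=0}^{r-k-1}e(jk\xi)\Big|\leq\frac kr|g_{n+1,1}(\xi)|.
\]
The same inequality at stage $n+1$ with $k=1$ shows that $|g_{n+1,1}(\xi)|\leq1/(r\|\xi\|)$.
\end{proof}
\end{paragr}

\section{Diophantine Properties of the Spectrum}

The estimates in this section are uniform in $M$. This will be needed to pass from absolute continuity to equivalence with Lebesgue measure.

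\begin{paragr}\textbf{The Mass of an Arc.}
\begin{lemma}\label{L:arc}
The following hold for every $M$.

(i) If a Borel set $E$ lies in an arc of length $2/h_n$, then
\[
\sigma_M(E)\leq C\sup_E\frac{|F_{M,n}|^2}{L_n}.
\]

(ii) For $\delta>0$ there is $n_\delta$ such that, for $n'\geq n\geq n_\delta$ and $\|\xi\|\geq\delta$,
\[
\frac{|F_{M,n'}(\xi)|^2}{L_{n'}}\leq\Big(\frac34\Big)^{n'-n}\frac{|F_{M,n}(\xi)|^2}{L_n}.
\]
\end{lemma}
\begin{proof}
Every translate of the Fej\'er kernel of degree $h_n-1$ has integral $1$ against $\sigma_{\max(M,n)}$. So this measure gives the arc mass at most $5/h_n$, and (i) follows from \eqref{E:riesz}.

For (ii), let $r=r_i$ and $z_j=e((jh_i+q(j))\xi)$. By \eqref{E:pnk}, $|\sum_{j\leq r-2}z_{j+1}\bar z_j|\leq1/(2\delta)$. The Cauchy--Schwarz inequality gives
\[
\Big|\sum_{j=0}^{r-1}z_j\Big|\leq1+\Big|\sum_{j=0}^{r-2}\frac{z_j+z_{j+1}}2\Big|\leq1+\Big(r\Big(\frac r2+\frac1{4\delta}\Big)\Big)^{1/2}.
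\]
Hence $|P_i(\xi)|^2/r_i\leq3/4$ for large $i$. A stage $i<M$ contributes the factor $1/r_i\leq1/2$ instead.
\end{proof}

Since $|F_{M,n}|^2\leq L_n$, the lemma shows that
\begin{equation}\label{E:cont}
\sigma_M\big(J\cap\{\|\xi\|\geq\delta\}\big)\to0\quad\text{as }|J|\to0,
\end{equation}
uniformly in $M$ and in the arc $J$. In particular $\sigma_M$ has no atom except at $0$. The polynomial $F_{0,M}$ has finitely many zeros and $F_{0,M}(0)\neq0$, so all the $\sigma_M$ are equivalent by \eqref{E:riesz}.

Let $\sigma$ be the restriction of $\sigma_0$ to $\T\setminus\{0\}$. The cyclic spaces of the indicators of the $B_M$ increase to a dense subspace of $L^2(\mu)$, so the spectrum is simple \cite[Lemma 2.3]{Da13}. As $T$ is ergodic, its Koopman operator $U$ on functions of mean zero is equivalent to multiplication by $e(\xi)$ on $L^2(\sigma)$.
\end{paragr}

\begin{paragr}\textbf{Rational Approximation.}
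Set
\[
\cD(\epsilon,c)=\{\xi\in\T:\|k\xi\|\geq ck^{-1-\epsilon}\text{ for all }k\geq1\}.
\]

\begin{proposition}\label{P:dio}
Given $\epsilon,\delta,\eta>0$, there is $c>0$ such that, for all $M$ and all $t\in\T$,
\[
\sigma_M\{\xi:\|\xi\|\geq\delta,\ \xi+t\notin\cD(\epsilon,c)\}<\eta.
\]
\end{proposition}
\begin{proof}
We use the large sieve inequality \cite{Mo78}: if $F$ has frequencies in $[0,h)$ and the points $\xi_s\in\T$ are $\rho$-separated, then $\sum_s|F(\xi_s)|^2\leq(h+\rho^{-1})\|F\|_2^2$.

Let $Q$ be a large power of $2$. Let $E_Q$ be the set of $\xi$ with $\|\xi\|\geq\delta$ and $\|k(\xi+t)\|<k^{-1-\epsilon}$ for some $Q\leq k<2Q$. Distinct fractions with denominators less than $2Q$ are $1/(4Q^2)$-separated. So $E_Q$ is covered by closed arcs $J_s$ of length $2Q^{-2-\epsilon}$ at mutual distance at least $1/(8Q^2)$.

Take $n$ least with $h_n\geq Q^2$ and $n'$ greatest with $h_{n'}\leq Q^{2+\epsilon}$. Then $n'\leq C\log Q$, and $h_{i+1}/h_i\leq r_i^2\leq(C\log Q)^{2A}$ for $i\leq n'$. Since $h_{n'+1}/h_{n-1}\geq Q^\epsilon$, it follows that $n'-n\geq C^{-1}\log Q/\log\log Q$. By Lemma~\ref{L:arc} and the large sieve,
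\[
\sigma_M(E_Q)\leq C\Big(\frac34\Big)^{n'-n}\frac1{L_n}\sum_s\max_{J_s}|F_{M,n}|^2\leq9C\Big(\frac34\Big)^{n'-n}.
\]
This bound is summable over powers of $2$. Choose $Q_0$ so that its sum over $Q\geq Q_0$ is less than $\eta/2$. By \eqref{E:cont}, the finitely many $k<Q_0$ exclude mass less than $\eta/2$ once $c<1$ is small enough.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Dimension.}
\begin{proposition}\label{P:dim}
For $0<\epsilon<1/4$ and $c>0$ there is $C$ such that
\[
\sigma_M\big(J\cap\cD(\epsilon,c)\big)\leq C|J|^{1-3\epsilon}
\]
for all $M$ and all arcs $J$. Consequently, $\sigma$ vanishes on every Borel set of Hausdorff dimension less than one.
\end{proposition}
\begin{proof}
If $\xi\in\cD(\epsilon,c)$, the points $k\xi$ with $|k|<r$ are $c(2r)^{-1-\epsilon}$-separated. Therefore $\sum_{0<|k|<r}\|k\xi\|^{-1}\leq Cr^{1+\epsilon}\log r$. By \eqref{E:pnk}, $|P_i(\xi)|^2\leq r_i^{2\epsilon}$ for all large $i$, so $|F_{M,n}(\xi)|^2\leq CL_n^{2\epsilon}$.

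Choose $n$ with $1/h_{n+1}<|J|\leq1/h_n$. Lemma~\ref{L:arc}(i) bounds the mass by $Ch_n^{2\epsilon-1}$. Since $h_{n+1}\leq Ch_n^{1+\epsilon}$, the estimate follows. The last assertion follows from Proposition~\ref{P:dio} and the mass distribution principle.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Nonresonant Points.}
\begin{definition}
A point $\bx\in\T^d$ is \textbf{\emph{$(\epsilon,K)$-nonresonant}} when, for every nonempty $I\subseteq\{1,\ldots,d\}$, all $s_i\in\{0,1,2\}$ and all $R\geq1$,
\[
\sideset{}{^*}\sum_{|t|\leq R}\ \prod_{i\in I}\|(t+s_i)\xi_i\|^{-2}\leq KR^{2+\epsilon}.
\]
The star means that integers $t$ with $t+s_i=0$ for some $i\in I$ are omitted. The set of these points is denoted by $G(\epsilon,K)$.
\end{definition}

\begin{proposition}\label{P:nonres}
For every $\epsilon>0$, the set $\bigcup_KG(\epsilon,K)$ has full $\sigma^{\otimes d}$ measure, and
\[
\lim_{K\to\infty}\limsup_{M\to\infty}\sigma_M^{\otimes d}\big(\T^d\setminus G(\epsilon,K)\big)=0.
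\]
\end{proposition}
\begin{proof}
Take a small $\epsilon_1>0$ and put $\cD=\cD(\epsilon_1,c)$. For $k\neq0$, Proposition~\ref{P:dim} gives $\sigma_M\{\xi\in\cD:\|k\xi\|\leq u\}\leq C|k|^{3\epsilon_1}u^{1-3\epsilon_1}$. Hence
\[
\int_{\cD}\|k\xi\|^{-(1-4\epsilon_1)}\,d\sigma_M\leq C|k|^{3\epsilon_1}.
\]
Consider the sum in the definition with the exponent $2$ replaced by $1-4\epsilon_1$. Its integral over $\cD^d$ is at most $CR^{1+3d\epsilon_1}$. Apply Markov's inequality for $R=1,2,4,\ldots$ and for each choice of $I$ and the $s_i$. Outside a subset of $\cD^d$ of measure at most $C/K_1$, all these sums are at most $K_1R^{1+4d\epsilon_1}$. The original sum is bounded by the modified one raised to the power $2/(1-4\epsilon_1)$. If $\epsilon_1$ is small, the remaining points thus lie in $G(\epsilon,K)$, with $K$ depending on $K_1$ but not on $M$.

Together with Proposition~\ref{P:dio}, this shows that for each $\delta>0$,
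\[
\lim_{K\to\infty}\sup_M\sigma_M^{\otimes d}\big(\{\min_i\|\xi_i\|\geq\delta\}\setminus G(\epsilon,K)\big)=0.
\]
Both assertions follow on letting $\delta\to0$, since $\sigma(\{0\})=0$ and $\sigma_M\{\|\xi\|<\delta\}\to2\delta$ as $M\to\infty$.
\end{proof}
\end{paragr}

\section{Lebesgue Spectrum Theorem}

\begin{paragr}\textbf{Quickly Growing Cuts.}
\begin{theorem}\label{T:leb}
Let $T$ be a tempered staircase and $d\geq2$. Suppose that $r_n\geq n^\alpha$ for all large $n$, where $2\alpha(d-1)>1$. Then $U^{\otimes d}$ and $U^{\odot d}$ have countable Lebesgue spectrum.
\end{theorem}

The proof occupies this section. We split the Riesz product into blocks and show that, at nonresonant points, a block barely increases the $L^2$ norm of the $d$-fold convolution. The other points are removed by cutoffs whose degrees are small compared with the heights. Fix $0<\epsilon<1/10$ with $\alpha(2d-2-3\epsilon)>1$.
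\end{paragr}

\begin{paragr}\textbf{Blocks of the Riesz Product.}
Let $N<N'$. Define $V_{N',0}=1$ and $V_{N',m}=0$ for $m\neq0$. For $N\leq n<N'$ put
\begin{equation}\label{E:rec}
V_{n,m}=\sum_{m'\in\Z}p_{n,m-r_nm'}V_{n+1,m'}.
\end{equation}
Set $H=\prod_{N\leq n<N'}r_n$ and $D=\sum_{N\leq n<N'}(r_nt_n+r_n^2)$. Induction gives
\[
\sum_mV_{N,m}=|F_{N,N'}|^2,\qquad V_{N,0}=1,\qquad\sum_m|V_{N,m}|\leq H.
\]
The frequencies of $p_{n,k}$ lie within $r_nt_n+r_n^2$ of $kL_n$. As $L_{n+1}=r_nL_n$, the frequencies of $V_{N,m}$ lie within $D$ of $mL_N$.

The \textbf{spread} of $\bm\in\Z^d$ is $\max_im_i-\min_im_i$. Let $\Delta$ be the set of vectors of spread at most $2$, and define
\[
\Phi_n(\bx,\bm)=\prod_{i=1}^d|V_{n,m_i}(\xi_i)|,\qquad
\cE(\bx)=\sum_{\bm\in\Delta\setminus\{0\}}\Phi_N(\bx,\bm)^2.
\]
Then $\cE$ is a trigonometric polynomial of degree at most $2D$ in each variable, and $0\leq\cE\leq H^{2d}$.

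\begin{lemma}\label{L:block}
Suppose that $D<L_N/4$. Let $W\geq0$ be a trigonometric polynomial on $\T^d$ of degree at most $5L_N/4$ in each variable. Then
\[
\Big\|\pi_*\Big(W\prod_{i=1}^d|F_{N,N'}(\xi_i)|^2\Big)\Big\|_2\leq\big\|\pi_*\big(W(1+5^d\sqrt{\cE})\big)\big\|_2.
\]
\end{lemma}
\begin{proof}
Let $\lambda$ be the Haar probability measure on $\{(\bx,\bx'):\pi(\bx)=\pi(\bx')\}$. With $\one=(1,\ldots,1)$, we have for continuous $f$ and $f'$
\[
\langle\pi_*f,\pi_*f'\rangle=\sum_{z\in\Z}\hat f(z\one)\overline{\hat{f'}(z\one)}=\int f(\bx)\overline{f'(\bx')}\,d\lambda.
\]
Put $f_{\bm}=W\prod_iV_{N,m_i}(\xi_i)$. If $\langle\pi_*f_{\bm},\pi_*f_{\bm'}\rangle\neq0$, then some $z$ is at distance less than $3L_N/2$ from every $m_iL_N$ and every $m_i'L_N$. So all $2d$ coordinates of $\bm$ and $\bm'$ are within $2$ of one another. In such a pair both vectors lie in $\Delta$, and each vector has at most $5^d$ partners.

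Separate the pairs containing the zero vector, where $\Phi_N=1$, and apply the Cauchy--Schwarz inequality to the rest. Summing over the pairs just described,
\[
\sum\Phi_N(\bx,\bm)\Phi_N(\bx',\bm')\leq\big(1+5^d\sqrt{\cE(\bx)}\big)\big(1+5^d\sqrt{\cE(\bx')}\big).
\]
Multiply by $W(\bx)W(\bx')$ and integrate against $\lambda$.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Estimates at Nonresonant Points.}
\begin{lemma}\label{L:carry}
There is $\gamma>0$ with the following property. For every $K$, all sufficiently large $N$ and all $N'>N$, we have $\cE\leq N^{-2\gamma}$ on $G(\epsilon,K)$.
\end{lemma}
\begin{proof}
Fix $\bx\in G(\epsilon,K)$ and omit it from the notation; all estimates will be uniform in $\bx$. Let $N\leq n<N'$, $r=r_n$ and $\beta(\bk)=\prod_i|p_{n,k_i}(\xi_i)|$. By \eqref{E:rec},
\begin{equation}\label{E:phirec}
\Phi_n(\bm)\leq\sum_{\bm'}\beta(\bm-r\bm')\Phi_{n+1}(\bm').
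\end{equation}
By nonresonance and \eqref{E:pnk}, if the integers $s_i$ $(i\in I)$ differ by at most $2$, then
\begin{equation}\label{E:nonres}
\sideset{}{^*}\sum_{t}\ \prod_{i\in I}|p_{n,t+s_i}(\xi_i)|^2\leq Cr^{2-2\#I+\epsilon}.
\end{equation}

If $\bm\in\Delta$ and $\beta(\bm-r\bm')\neq0$, then $r|m_i'-m_j'|\leq2(r-1)+2$, so $\bm'\in\Delta$. The set $\Delta$ is a finite union of cosets of $\ell_0=\Z\one$, which we call lines. For lines $\ell,\ell'\subseteq\Delta$, let $w(\ell,\ell')$ be the $\ell^2$ norm of $\beta$ on the coset $\ell-r\ell'$. For each $\bm$, at most two points of $\ell'$ contribute to \eqref{E:phirec}. By the Cauchy--Schwarz inequality, the contribution of $\ell'$ has $\ell^2$ norm on $\ell$ at most
\begin{equation}\label{E:lines}
\sqrt2\,w(\ell,\ell')\,\big\|\Phi_{n+1}|_{\ell'}\big\|_2.
\end{equation}
Put
\[
x_n=\big\|\Phi_n|_{\ell_0}\big\|_2,\qquad y_n=\max_{\ell\subseteq\Delta,\ \ell\neq\ell_0}\big\|\Phi_n|_{\ell}\big\|_2.
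\]

\emph{Lines other than $\ell_0$.} Let $\ell\neq\ell_0$. To bound $w(\ell,\ell_0)$, keep two coordinates that differ on $\ell$ and bound the other factors of $\beta$ by $1$. Apply \eqref{E:nonres} to these two coordinates. At each of the two omitted points, $\beta\leq C/r$. Thus $w(\ell,\ell_0)\leq Cr^{-1+\epsilon/2}$.

If $\ell'$ has spread $2$, then two coordinates differ by at least $2r-2$ on $\ell-r\ell'$. At most one point contributes, and $w(\ell,\ell')\leq r^{-2}$ by \eqref{E:pnk}.

If $\ell'$ has spread $1$, the coordinates of $\bk\in\ell-r\ell'$ fall into two groups. They differ by at most $2$ within a group and by at least $r-2$ between groups. Suppose first that $d\geq3$. Then one group contains two indices, and we apply \eqref{E:nonres} to them. At the omitted points a coordinate in the other group has modulus at least $r-2$, so $\beta\leq2/r$. Hence $w(\ell,\ell')=o(1)$ as $r\to\infty$.

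Suppose next that $d=2$. Then $w(\ell,\ell')^2=\sum_tu_t^2v_t^2$, where $u_t=|p_{n,t}(\xi_1)|$, $v_t=|p_{n,t+s}(\xi_2)|$ and $|s|\geq r-2$. Both $\sum u_t^2$ and $\sum v_t^2$ are $O(r^\epsilon)$, so the terms with $\min(u_t,v_t)\leq r^{-1/10}$ contribute $o(1)$. There is at most one other term. Indeed, the difference $k$ of two such values of $t$ would satisfy $0<|k|<2r$ and $\|k\xi_1\|,\|k\xi_2\|\leq r^{-9/10}$. This would give $r^{18/5}\leq K(2r)^{2+\epsilon}$, which fails for large $r$. For the remaining term,
\[
u_tv_t\leq\Big(1-\frac{|t|}r\Big)\Big(1-\frac{|t+s|}r\Big)\leq\Big(\frac12+\frac1r\Big)^2.
\]
So $w(\ell,\ell')\leq\frac14+o(1)$. For $d=2$ there are exactly two lines of spread $1$.

Since $2\sqrt2/4<3/4$, we conclude from \eqref{E:lines} that, for every $d\geq2$ and large $N$,
\begin{equation}\label{E:y}
y_n\leq C_1r_n^{-1+\epsilon/2}x_{n+1}+\tfrac34y_{n+1}.
\end{equation}

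\emph{The line $\ell_0$.} If $r$ divides $t$, then \eqref{E:rec} gives $\Phi_n(t\one)=\Phi_{n+1}((t/r)\one)$. These points contribute exactly $x_{n+1}^2$ to $x_n^2$. For the other $t$, no coordinate of $t\one-r\bm'$ vanishes, so in \eqref{E:lines} we may restrict $\beta$ to points with nonzero coordinates.

With this restriction, $w(\ell_0,\ell_0)^2\leq Cr^{2-2d+\epsilon}$ by \eqref{E:nonres}. If $\ell'$ has spread $1$, apply \eqref{E:nonres} to each of the two groups and multiply the sums. This gives $w(\ell_0,\ell')^2\leq Cr^{4-2d+2\epsilon}$. Lines of spread $2$ do not contribute. Therefore
\begin{equation}\label{E:x}
x_{n+1}^2\leq x_n^2\leq x_{n+1}^2+Cr_n^{2-2d+\epsilon}x_{n+1}^2+Cr_n^{4-2d+2\epsilon}y_{n+1}^2.
\end{equation}

\emph{Conclusion.} We have $x_{N'}=1$ and $y_{N'}=0$. Since $r_n\leq r_{n+1}$ and $x_{n+1}\leq x_n$, downward induction in \eqref{E:y} gives $y_n\leq4C_1r_n^{-1+\epsilon/2}x_n$. Then \eqref{E:x} gives $x_n^2\leq(1+Cr_n^{2-2d+3\epsilon})x_{n+1}^2$. The series $\sum r_n^{2-2d+3\epsilon}$ converges, so
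\[
\cE\leq x_N^2-1+Cy_N^2\leq C\sum_{n\geq N}r_n^{2-2d+3\epsilon}+Cr_N^{-2+\epsilon}.
\]
By the choice of $\epsilon$, this is bounded by a constant times a negative power of $N$.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Polynomial Cutoffs.}
\begin{proposition}\label{P:L2}
Let $\psi\geq0$ be a trigonometric polynomial on $\T$ and let $G=G(\epsilon,K)$. For all large $M$, the image under $\pi$ of $\psi(\xi_1)1_G\,\sigma_M^{\otimes d}$ has a density $f_M\in L^2(\T)$, and
\[
\limsup_{M\to\infty}\|f_M\|_2\leq\int\psi\,d\xi.
\]
\end{proposition}
\begin{proof}
For large $N$ let $N'=N+\lceil N/\log^2N\rceil$. Then $H=e^{o(N)}$, and $D$ is polynomially bounded by \eqref{E:tn}. Put
\[
\rho=N^{-\gamma},\qquad\nu=\lceil5^dH^{2d}/\rho\rceil,\qquad\chi_N=(1-H^{-2d}\cE)^{\nu}.
\]
Thus $\chi_N$ is a trigonometric polynomial of degree $e^{o(N)}$ with values in $[0,1]$. For $0\leq u\leq1$ we have $1-\nu u\leq(1-u)^\nu\leq(1+\nu u)^{-1}$. Using $\sqrt{\cE}\leq\rho+\cE/\rho$ and Lemma~\ref{L:carry}, we get
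\begin{equation}\label{E:chi}
\chi_N(1+5^d\sqrt{\cE})\leq1+5^dN^{-\gamma}\ \text{ on }\T^d,\qquad
\chi_N\geq1-2\cdot5^dN^{-\gamma}\ \text{ on }G.
\end{equation}

Let $N_0=M$ and $N_{j+1}=N_j'$. Each interval $[x,2x]$ contains $O(\log^2x)$ of the $N_j$, so $\sum_jN_j^{-\gamma}\to0$ as $M\to\infty$. Define
\[
X_j=\prod_{l<j}\chi_{N_l},\qquad W_j=\psi(\xi_1)X_j\prod_{i=1}^d|F_{M,N_j}(\xi_i)|^2.
\]
The degree of $W_j\chi_{N_j}$ is at most $h_{N_j}+\deg\psi+e^{o(N_j)}$. Since $L_{N_j}\geq2^{N_j}$, Lemma~\ref{L:block} applies to this polynomial for every $j$, once $M$ is large. With \eqref{E:chi} it gives
\[
\|\pi_*W_{j+1}\|_2\leq(1+5^dN_j^{-\gamma})\|\pi_*W_j\|_2.
\]
As $d\geq2$, the function $\pi_*W_0$ is the constant $a=\int\psi\,d\xi$. So there are numbers $\lambda_M\to1$ such that, for all $j$,
\[
\|\pi_*W_j\|_2\leq\lambda_Ma\qquad\text{and}\qquad1_G\leq\lambda_MX_j.
\]

Now fix $M$ and a trigonometric polynomial $\phi\geq0$ on $\T$. The polynomials $(\phi\circ\pi)\psi(\xi_1)X_j$ are uniformly bounded, and their degrees and numbers of terms are $e^{o(N_j)}$. Applying Lemma~\ref{L:return}(i) to each term and each variable, we find that as $j\to\infty$,
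\[
\int(\phi\circ\pi)\psi(\xi_1)X_j\,d\sigma_M^{\otimes d}=\int\phi\,\pi_*W_j\,d\xi+o(1).
\]
Hence
\[
\int_G(\phi\circ\pi)\psi(\xi_1)\,d\sigma_M^{\otimes d}\leq\lambda_M^2a\|\phi\|_2.
\]
By uniform approximation this holds for all continuous $\phi\geq0$. So the image measure has a density of $L^2$ norm at most $\lambda_M^2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:leb}]
Take $\psi=1$ in Proposition~\ref{P:L2}. Since $\sigma\ll\sigma_M$, the image of $1_{G(\epsilon,K)}\sigma^{\otimes d}$ is absolutely continuous for every $K$. By Proposition~\ref{P:nonres}, so is $\sigma^{*d}$.

Next let $\psi\geq0$ be a trigonometric polynomial with mean $a$, and let $\eta>0$. Choose $K$ so that $\sigma_M^{\otimes d}(\T^d\setminus G)<\eta$ for large $M$. Then $\int f_M\geq a-\eta\|\psi\|_\infty-o(1)$, and so
\[
\|f_M-a\|_2^2=\|f_M\|_2^2-2a\int f_M+a^2\leq2a\eta\|\psi\|_\infty+o(1).
\]
As $\eta$ is arbitrary, $\pi_*(\psi(\xi_1)\sigma_M^{\otimes d})$ converges in total variation to $a\,d\xi$. By uniform approximation the same is true for every continuous $\psi\geq0$.

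Suppose that $a>0$ and that $E$ is a null set for $\pi_*(\psi(\xi_1)\sigma^{\otimes d})$. Since $\sigma_M$ is equivalent to $\sigma$ away from $0$,
\[
\pi_*\big(\psi(\xi_1)\sigma_M^{\otimes d}\big)(E)\leq d\|\psi\|_\infty\sigma_M(\{0\})\to0.
\]
So $E$ has Lebesgue measure zero. The spectral measure of the vector $\sqrt{\psi(\xi_1)}\in L^2(\sigma^{\otimes d})$ is therefore equivalent to Lebesgue measure. Infinitely many such $\psi$ with disjoint supports give mutually orthogonal cyclic spaces. Thus $U^{\otimes d}$ has countable Lebesgue spectrum, and so does $U^{\odot d}$ by \ref{S:tensor}.
\end{proof}
\end{paragr}

\section{Simple Spectrum Theorem}

\begin{paragr}\textbf{Slowly Growing Cuts.}
\begin{theorem}\label{T:simple}
Let $T$ be a tempered staircase and $d\geq1$. Suppose that, for some $0<\kappa\leq1$, every sufficiently large integer $r$ occurs at least $r^{2d-3+\kappa}$ times in the cut sequence. Then $U^{\odot j}$ has simple spectrum for $1\leq j\leq d$. Moreover, the measures $\sigma,\sigma^{*2},\ldots,\sigma^{*d}$ are mutually singular, and each is singular to Lebesgue measure.
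\end{theorem}

Under this hypothesis $r_{n+1}\leq r_n+1$ for large $n$, so $t_n=O(r_n)$ by \eqref{E:tn}. For each large $R$ choose a set $\cN=\cN_R$ of stages consisting, for each $R\leq r<2R$, of exactly $\lceil R^{2d-3+\kappa}\rceil$ stages with $r_n=r$. Then
\[
R^{2d-2+\kappa}\leq\#\cN\leq2R^{2d-1}.
\]
For $1\leq k\leq R$ and $\theta,x\in\T$ define
\[
Z_{R,k}(\theta,x)=\frac{e(-q(k)\theta)}{\#\cN}\sum_{n\in\cN}e\big(-(r_n-k)x\big)\,e(-kh_n\theta).
\]
We will show that, for typical $\bx$ and suitable $k$, the function $Z_{R,k}(\pi(\bx),\cdot)$ has peaks at the subset sums of $k\xi_1,\ldots,k\xi_j$.
\end{paragr}

\begin{paragr}\textbf{Averages over Stages.}
\begin{lemma}\label{L:moment}
Let $p\geq1$ be an integer, $1\leq j\leq d$, $1\leq k\leq R$ and $|c_n|\leq1$. Put
\[
X_n(\bx)=\prod_{i=1}^je(-kh_n\xi_i)-\prod_{i=1}^jg_{n,k}(\xi_i).
\]
For large $R$, both
\[
\int\Big|\sum_{n\in\cN}c_nX_n\Big|^{2p}d\sigma_0^{\otimes j}
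\qquad\text{and}\qquad
\int\Big|\sum_{n\in\cN}c_ne(-kh_n\theta)\Big|^{2p}d\theta
\]
are at most $C(\#\cN)^p$, with $C$ independent of $R$, $k$ and the $c_n$.
\end{lemma}
\begin{proof}
Fix an integer $w\geq2+2dp$. By the triangle inequality we may restrict $n$ to one residue class modulo $w$. Expand the power into products of $2p$ factors $X_n$ or $\overline{X_n}$. Only $O((\#\cN)^p)$ products have no index occurring exactly once. It suffices to show that each of the others has integral $O(R^{2-w})$.

Expand such a product into $2^{2p}$ terms. Each term has the form $\pm\prod_i\phi(\xi_i)$, where $\phi$ is the product of $\prod_ne(-a_nkh_n\xi)$, with $\sum|a_n|\leq2p$, and at most $2p$ functions $g_{n,\pm k}$. Its integral is $\pm(\int\phi\,d\sigma_0)^j$.

Replace the factors $e(-a_nkh_n\xi)$ by $g_{n,a_nk}$ one at a time, in decreasing order of $n$. When we reach $n$, the product of the other factors is $\E\,e(Y\xi)$ for a variable with $\E|Y|\leq CR(h_{n-w}+R)$. Since $h_n\geq(R-w)^wh_{n-w}$, Lemma~\ref{L:return}(ii) shows that the replacement changes the integral by $O(R^{2-w})$.

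After all replacements, the sum of the $2^{2p}$ terms again factors over the distinct indices $n$. The factor belonging to an index that occurred exactly once is $\prod_ig_{n,\pm k}(\xi_i)-\prod_ig_{n,\pm k}(\xi_i)=0$. This proves the first bound.

For the second, distinct heights indexed by $\cN$ have ratio at least $R$. If $R>2p$, a product in which some index occurs exactly once has a nonzero frequency, so its integral vanishes.
\end{proof}

Take $c_n=e(-(r_n-k)x)$. By Markov's inequality, the set where
\[
\Big|\frac1{\#\cN}\sum_{n\in\cN}c_nX_n\Big|>\tfrac12R^{1-d-\kappa/3}
\]
has measure $O(R^{-p\kappa/3})$. Let $x$ run through $R^{d+2}$ equally spaced points and choose $p$ large. The average has derivative $O(R)$ in $x$. By the Borel--Cantelli lemma, for almost every $\bx$ and all large $R$,
\begin{equation}\label{E:noise}
\max_{1\leq k\leq R}\ \sup_{x\in\T}\Big|\frac1{\#\cN}\sum_{n\in\cN}e\big(-(r_n-k)x\big)X_n(\bx)\Big|\leq R^{1-d-\kappa/3}.
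\end{equation}
In the same way, for Lebesgue almost every $\theta$ and all large $R$,
\begin{equation}\label{E:lebnoise}
\max_{1\leq k\leq R}\ \sup_{x\in\T}|Z_{R,k}(\theta,x)|\leq R^{1-d-\kappa/3}.
\end{equation}
\end{paragr}

\begin{paragr}\textbf{Typical Points.}
For $I\subseteq\{1,\ldots,j\}$ write $\xi_I=\sum_{i\in I}\xi_i$. Choose a permutation-invariant set $\Omega_j\subseteq\T^j$ of full $\sigma^{\otimes j}$ measure, a countable union of compact sets, on which the following hold:
\begin{enumerate}
\item[(a)] $1,\xi_1,\ldots,\xi_j$ are rationally independent;
\item[(b)] $\xi_I-\xi_{I'}\in\bigcup_{c>0}\cD(\kappa/8,c)$ whenever $I\neq I'$;
\item[(c)] \eqref{E:noise} holds for all large $R$.
\end{enumerate}
Property (a) holds almost everywhere because $\sigma$ has no atoms. Property (b) follows from Proposition~\ref{P:dio} and Fubini's theorem.

Let $\bx\in\Omega_j$, and let $R\to\infty$ with $k=o(R)$. By (c) and Lemma~\ref{L:g}, uniformly in $x$,
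\begin{equation}\label{E:peaks}
Z_{R,k}(\pi(\bx),x)=\cA\big(\Psi(x)+o(1)\big)+O(R^{1-d-\kappa/3}),
\end{equation}
where
\begin{gather*}
\cA=R^{-j}\prod_{i=1}^j\big(1-e(k\xi_i)\big)^{-1},\qquad
\Psi(x)=\sum_I(-1)^{\#I}\Theta_j(k\xi_I-x),\\
\Theta_j(y)=\frac1R\sum_{r=R}^{2R-1}\Big(\frac Rr\Big)^je\big((r-k)y\big).
\end{gather*}
Clearly $\Theta_j(0)\geq2^{-d}$, and summation by parts gives
\begin{equation}\label{E:theta}
|\Theta_j(y)|\leq\min\Big(1,\frac1{R\|y\|}\Big).
\end{equation}
\end{paragr}

\begin{paragr}\textbf{Recovering the Summands.}
\begin{lemma}\label{L:coprime}
There is $C$, depending only on $d$, with the following property. For every irrational $\xi$ there are arbitrarily large $Q$ and pairwise coprime integers $k_0,\ldots,k_{2^d}\in[Q,CQ]$ such that $\|k_l\xi\|\leq C/Q$ for all $l$.
\end{lemma}
\begin{proof}
Let $Q_-<Q$ be consecutive continued fraction denominators of $\xi$. They are coprime, and $\|Q_-\xi\|,\|Q\xi\|\leq1/Q$. Put $m=(2^d)!$. By the Chinese remainder theorem there is $0\leq t<m$ with $Q+tQ_-$ coprime to $m$. Set $k_l=Q+(t+lm)Q_-$. Each $k_l$ is coprime to $mQ_-$, while every prime factor of $k_l-k_{l'}$, for $l\neq l'$, divides $mQ_-$.
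\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:simple}]
Let $\bx\in\Omega_j$. Apply Lemma~\ref{L:coprime} to $\xi_1$, put $R=\lceil Q^{1+\kappa/4}\rceil$, and let $k$ be any of the $k_l$. Limits are taken as $Q\to\infty$, and constants may depend on the points involved. We have $k=o(R)$ and
\[
|\cA|\geq cR^{-d}Q\geq cR^{1-d-\kappa/4}.
\]
So the last term of \eqref{E:peaks} is $o(|\cA|)$. By (b), $R\|k\xi_I-k\xi_{I'}\|\to\infty$ for $I\neq I'$. Hence \eqref{E:theta} gives
\begin{equation}\label{E:psi}
|\Psi(k\xi_I)|\geq2^{-d}-o(1)\quad\text{for every }I,\qquad\sup|\Psi|\leq2^d.
\end{equation}
It follows that \eqref{E:lebnoise} fails at $\theta=\pi(\bx)$ for infinitely many $R$. Thus $\pi(\Omega_j)$ has Lebesgue measure zero, and $\sigma^{*j}$ is singular.

Now suppose that $\pi(\bx)=\pi(\bx')$ with $\bx'\in\Omega_{j'}$ and $j'\leq d$. Using the same $R$ and $k$, define $\cA'$ and $\Psi'$ from $\bx'$. The estimates \eqref{E:psi} also hold for $\Psi'$, as they use only (b) and the size of $k$. The two expansions \eqref{E:peaks} have the same left side, so
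\[
\cA\big(\Psi(x)+o(1)\big)=\cA'\big(\Psi'(x)+o(1)\big)
\]
uniformly in $x$. Taking suprema shows that $|\cA'/\cA|$ is bounded above and below.

Fix $i\leq j'$ and evaluate at $x=k\xi_i'$. We get $|\Psi(k\xi_i')|\geq c$, so by \eqref{E:theta} some $I\subseteq\{1,\ldots,j\}$ satisfies
\[
\|k(\xi_I-\xi_i')\|\leq C/R.
\]
There are $2^d+1$ choices of $k$, so two of them, say $k$ and $k'$, give the same $I$. Let $\zeta$ be a real representative of $\xi_I-\xi_i'$. There are integers $b,b'$ with $|k\zeta-b|\leq C/R$ and $|k'\zeta-b'|\leq C/R$. The integer $k'b-kb'$ is $O(Q/R)$, so it vanishes for large $Q$. Since $k$ and $k'$ are coprime, $k$ divides $b$, and therefore $\|\zeta\|\leq C/R$. Letting $Q\to\infty$, we obtain a set $I_i$ with $\xi_i'=\xi_{I_i}$.

Each $I_i$ is nonempty because $\xi_i'\neq0$. Since $\sum_i\xi_{I_i}=\xi_1+\cdots+\xi_j$, property (a) shows that the $I_i$ partition $\{1,\ldots,j\}$. Hence $j'\leq j$. Exchanging $\bx$ and $\bx'$ gives $j'=j$, so the $I_i$ are singletons and $\bx'$ is a permutation of $\bx$.

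The sets $\pi(\Omega_1),\ldots,\pi(\Omega_d)$ are therefore disjoint, and $\pi$ is one-to-one on $\Omega_j$ up to permutation. The theorem follows from \ref{S:tensor}.
\end{proof}
\end{paragr}

\section{Transition Theorem}

\begin{paragr}\textbf{Power Staircases.}
\begin{definition}
For $\alpha>0$, the \textbf{\emph{power staircase}} $T_\alpha$ is the staircase with cuts $r_n=\lfloor n^\alpha\rfloor+2$.
\end{definition}

\begin{theorem}\label{T:main}
Let $U$ be the Koopman operator of $T_\alpha$ on functions of mean zero, and let $d\geq2$.

(i) If $2\alpha(d-1)<1$, then $U\oplus U^{\odot2}\oplus\cdots\oplus U^{\odot d}$ has simple singular spectrum, and $U^{\otimes d}$ has homogeneous spectrum of multiplicity $d!$.

(ii) If $2\alpha(d-1)>1$, then $U^{\odot d}$ and $U^{\otimes d}$ have countable Lebesgue spectrum.
\end{theorem}
\begin{proof}
The staircase $T_\alpha$ is tempered. In case (i), $\alpha<1/2$ and every large $r$ occurs at least $cr^{1/\alpha-1}$ times among the cuts. As $1/\alpha-1>2d-3$, Theorem~\ref{T:simple} applies. Case (ii) is Theorem~\ref{T:leb}.
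\end{proof}

\begin{corollary}\label{C:powers}
Let $0<\alpha\leq1$ with $1/(2\alpha)$ not an integer, and put $d_0=\lfloor1+1/(2\alpha)\rfloor$. On functions of mean zero, the spectrum of the $d$-fold Cartesian power of $T_\alpha$ consists of the mutually singular, singular continuous types $\sigma^{*j}$ with multiplicities
\[
\frac{d!}{(d-j)!},\qquad1\leq j\leq\min(d,d_0),
\]
together with a countable Lebesgue component when $d>d_0$.
\end{corollary}
\begin{proof}
The operator is the sum, over $1\leq j\leq d$, of $\binom dj$ copies of $U^{\otimes j}$. Apply Theorem~\ref{T:main}. When $d_0=1$, singularity of $\sigma$ follows from Theorem~\ref{T:simple} with $d=1$, since every large integer occurs among the cuts.
\end{proof}
\end{paragr}

\section{Specific Transformations}

\begin{paragr}\textbf{Smorodinsky's Staircase.}
The classical staircase is $T_1$, for which $d_0=1$. Corollary~\ref{C:powers} recovers Klemes' theorem that $\sigma$ is singular and adds the following.

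\begin{corollary}
For the classical staircase $T$, the measure $\sigma*\sigma$ is equivalent to Lebesgue measure. On functions of mean zero, the spectrum of $T\times T$ consists of $\sigma$ with multiplicity two and Lebesgue measure with infinite multiplicity.
\end{corollary}
\end{paragr}

\begin{paragr}\textbf{Examples with Finite Multiplicity.}
By Theorem~\ref{T:main}, the mixing transformation $T_\alpha\times T_\alpha$ has homogeneous spectrum of multiplicity two for every $\alpha<1/2$, and has a Lebesgue component of infinite multiplicity for every $\alpha>1/2$. For $\alpha=1/(2m-1)$, the first $m$ convolution powers of $\sigma$ are singular and all later ones are equivalent to Lebesgue measure. So the transition occurs at every order among explicit mixing transformations of a probability space.

If $r_n=\lfloor\log(n+1)\rfloor+2$, Theorem~\ref{T:simple} applies for every $d$. All symmetric powers of this staircase have simple spectrum, and its $d^{th}$ Cartesian power has the set of multiplicities $\{d,\,d(d-1),\ldots,d!\}$. By Proposition~\ref{P:dim}, its spectral measure nevertheless has Hausdorff dimension one.
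\end{paragr}

\begin{paragr}\textbf{A Note on the Remaining Cases.}
Both of our arguments lose a small power of $r_n$, so neither applies when $2\alpha(d-1)=1$. We have also not treated cuts of superpolynomial growth or the polynomial staircases of higher degree from \cite{CS06}.
\end{paragr}

\begin{thebibliography}{Ry24a}

\bibitem[Ad98]{Ad98} T. Adams, \emph{Smorodinsky's conjecture on rank-one mixing}, Proc. Amer. Math. Soc. \textbf{126} (1998), 739--744.

\bibitem[Ag08]{Ag08} O. Ageev, \emph{Mixing with staircase multiplicity functions}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1687--1700.

\bibitem[Bo93]{Bo93} J. Bourgain, \emph{On the spectral type of Ornstein's class one transformations}, Israel J. Math. \textbf{84} (1993), 53--63.

\bibitem[CS06]{CS06} D. Creutz and C. E. Silva, \emph{Mixing on rank-one transformations}, arXiv:math/0603553; Studia Math. \textbf{199} (2010), 43--72.

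\bibitem[Da13]{Da13} A. I. Danilenko, \emph{A survey on spectral multiplicities of ergodic actions}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 81--117; arXiv:1104.1961.

\bibitem[Kl96]{Kl96} I. Klemes, \emph{The spectral type of the staircase transformation}, T\^ohoku Math. J. \textbf{48} (1996), 247--258.

\bibitem[Mo78]{Mo78} H. L. Montgomery, \emph{The analytic principle of the large sieve}, Bull. Amer. Math. Soc. \textbf{84} (1978), 547--567.

\bibitem[Or72]{Or72} D. S. Ornstein, \emph{On the root problem in ergodic theory}, Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, vol. II, 1972, 347--356.

\bibitem[Pr12]{Pr12} A. A. Prikhod'ko, \emph{Singular Schaeffer--Salem measures on $[0,1]$ of dynamical system origin}, arXiv:1205.6964.

\bibitem[Ry07]{Ry07} V. V. Ryzhikov, \emph{Weak limits of powers, simple spectrum of symmetric products, and rank-one mixing constructions}, Sb. Math. \textbf{198} (2007), 733--754.

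\bibitem[Ry11]{Ry11} V. V. Ryzhikov, \emph{On mixing of staircase transformations}, arXiv:1108.3522.

\bibitem[Ry12]{Ry12} V. V. Ryzhikov, \emph{Homogeneous spectrum, disjointness of convolutions, and mixing properties of dynamical systems}, arXiv:1206.6093.

\bibitem[Ry24a]{Ry24a} V. V. Ryzhikov, \emph{Kolmogorov and Rokhlin spectral problems in the class of mixing automorphisms}, Russian Math. Surveys \textbf{79} (2024), 1093--1094; see also arXiv:2407.02140.

\bibitem[Ry24b]{Ry24b} V. V. Ryzhikov, \emph{An ergodic automorphism $T$ with singular spectrum of $T^{\otimes n}$ and Lebesgue one of $T^{\otimes(n+1)}$}, arXiv:2405.19959.

\bibitem[Ry24c]{Ry24c} V. V. Ryzhikov, \emph{Spectral properties of dynamical tensor powers, and tensor factorizations of simple Lebesgue spectrum}, arXiv:2406.08409.

\bibitem[VR26]{VR26} S. V. Vereshchagina and V. V. Ryzhikov, \emph{Explicit infinite mixing automorphisms with simple spectra of symmetric squares}, arXiv:2603.14930.

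\bibitem[We01]{We01} B. Weiss, \emph{Almost no points on a Cantor set are very well approximable}, Proc. Roy. Soc. London Ser. A \textbf{457} (2001), 949--952.

\end{thebibliography}

\end{document}
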